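\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\def\ra{\rightarrow}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}

\title[Incompressibility without boundary conditions]{Incompressibility without boundary conditions, and fake moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

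\begin{abstract}
We show that a manifold with the dimension and homotopy type of a finite volume locally symmetric space, or of a finite cover of moduli space, has no homotopically trivial periodic homeomorphisms and contains a compact set that cannot be homotoped off itself. Nothing is assumed about its ends. The minimal orbifold theorem and Royden's theorem extend to all such manifolds. We also answer questions of Avramidi about cohomology with coefficients in the dualizing module. For mapping class groups, the obstruction classes realized by such manifolds are exactly the odd multiples of a single class. This gives infinitely many proper homotopy types of fake moduli spaces.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be an aspherical $n$-manifold\footnote{Manifolds are connected and topological, and have no boundary unless one is mentioned.} with fundamental group $\Gamma$. A {\it replica} of $M$ is an $n$-manifold $W$ with a homotopy equivalence $W\ra M$, which need not be proper. For instance, the thrice punctured sphere is a replica of the once punctured torus. If $M$ is closed and $\Gamma$ is centerless, then a theorem of Borel \cite{CR} says that no replica has a nontrivial, homotopically trivial periodic homeomorphism. This fails for open manifolds, as products with $\mathbb R^2$ show. Where it is known to survive, the proofs use the geometry of $M$ or the topology of its ends.

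\begin{question}
How much of the rigidity of a locally symmetric space or a moduli space is forced by its fundamental group and its dimension?
\end{question}

By a {\it locally symmetric manifold} we mean a complete, finite volume one of noncompact type. By a {\it cover of moduli space} we mean the quotient of Teichm\"uller space by a torsion free, finite index subgroup of the mapping class group $\Mod_g$, where $g\geq2$.

\begin{theorem}\label{main}
Let $W$ be any replica of a locally symmetric manifold or of a cover of moduli space. Then every finite group of homeomorphisms of $W$ injects into $\Out(\Gamma)$. Moreover, $W$ contains a compact set that cannot be homotoped off itself.
\end{theorem}

The replica need not be smooth, or the interior of a compact manifold with boundary. Even when it is both, it need not have the proper homotopy type of $M$ (Theorem \ref{fake}).

\begin{remark}
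For $W=M$, periodic maps were excluded by Avramidi, using $L^2$-Betti numbers and a finite volume metric \cite{A2}, periodic flats \cite{A3}, or a small singular model of the boundary \cite{A1}. The compact set is due to Pettet and Souto \cite{PS} for locally symmetric manifolds and to Avramidi \cite{A1} for moduli space. The paper \cite{A1}, which is our starting point, fixes the boundary and varies the filling. Here we fix the group and forget the boundary.
\end{remark}

\subsection*{Small groups}
Let $\Gamma$ be a $d$-dimensional duality group with a finite classifying space, whose dualizing module $D=H^d(\Gamma;\Z\Gamma)$ is free abelian. Let $n=d+q$ with $q\geq0$. We call $\Gamma$ {\it $n$-small} if the projective dimension of $D\otimes D$, with the diagonal action, satisfies
\begin{equation}\label{small}
\pd_{\Gamma}(D\otimes D)\leq d-q.
\end{equation}
This is an algebraic counterpart of the smallness condition in \cite{A1}. No manifold appears in it.

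\begin{theorem}\label{general}
Let $\Gamma$ be an $n$-small group.
\begin{enumerate}
\item[(a)] If $\Gamma$ acts by covering translations on an $\F_2$-acyclic manifold, then that manifold has dimension at least $n$.
\end{enumerate}
Let $W$ be an aspherical $n$-manifold whose fundamental group contains $\Gamma$.
\begin{enumerate}
\item[(b)] Some compact subset of $W$ cannot be homotoped off itself.
\item[(c)] No nontrivial periodic homeomorphism of $\widetilde W$ commutes with $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{examples}
If $M$ is an $n$-dimensional locally symmetric manifold or cover of moduli space, then $\pi_1M$ is $n$-small.
\end{proposition}

For an arithmetic group, $q$ is the $\Q$-rank. For moduli space,
$$
n=6g-6,\qquad d=4g-5,\qquad q=2g-1.
$$
These groups are centerless, so a homeomorphism of prime order that is trivial in $\Out(\Gamma)$ has a lift of the same order commuting with $\Gamma$. Thus Theorem \ref{main} follows from Theorem \ref{general} and Proposition \ref{examples}.

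\begin{remark}
For actions of these groups on contractible manifolds, part (a) is a theorem of Bestvina--Feighn \cite{BF} and of Despotovic \cite{De}, proved using the van Kampen obstruction of \cite{BKK}. We get a new proof. Part (a) is a mod $2$ phenomenon, and its rational analogue is false \cite{A4}. The point of the proof of (c) is to carry information from the prime $2$ to the other primes.
\end{remark}

\subsection*{The obstruction $\alpha_W$}
Let $W$ be an aspherical $n$-manifold with fundamental group $\Gamma$ and orientation module $\Z^w$. The fundamental class $e\in H_d(\Gamma;D)\cong\Z$ has a Poincar\'e dual
$$
U_W\in H^q_c(W;D\otimes\Z^w).
$$
Forgetting supports gives a class $\alpha_W\in H^q(\Gamma;D\otimes\Z^w)$, well defined up to sign. Suppose $W$ is the interior of a compact oriented manifold $\overline W$ with boundary $\partial$, and $\widetilde\partial\simeq\vee S^{q-1}$. Then $\alpha_W$ is the primary obstruction to homotoping $\overline W$ into $\partial$.\footnote{The relative obstruction is the identity map in $H^q(\overline W,\partial;D)=\Hom_\Gamma(D,D)\cong\Z$, so it is $\pm U_W$.} In \cite{A1}, Avramidi asks whether $H^*(\Gamma;D)$ is concentrated in one degree, whether it is infinitely generated, and which of its elements are obstructions.

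\begin{theorem}\label{cohomology}
Let $M$ be a cover of moduli space with $g\geq3$, or an orientable arithmetic locally symmetric manifold of an almost $\Q$-simple group of $\Q$-rank at least two. Then $q<d$ and
\begin{itemize}
\item $H^j(\Gamma;D)=0$ for $j<q$,
\item $H^q(\Gamma;D)$ is infinite cyclic, generated by $\alpha_M$,
\item $H^d(\Gamma;D)$ has infinite rank.
\end{itemize}
Every replica $W$ is orientable, and $\alpha_W=\lambda(W)\alpha_M$ for an odd integer $\lambda(W)$.
\end{theorem}

\subsection*{Fake moduli spaces}
For moduli space, parity is the only restriction.

\begin{theorem}\label{fake}
Let $M$ be a cover of moduli space with $g\geq3$. For every odd integer $\lambda$ there is a replica $W$ with $\alpha_W=\lambda\alpha_M$. It is the interior of a smooth compact manifold whose boundary has fundamental group $\Gamma$ and universal cover homotopy equivalent to $\vee S^{2g-2}$.
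\end{theorem}

The number $|\lambda(W)|$ is the order of the cokernel of $H^q_c(W;D)\ra H^q(W;D)$. So it is a proper homotopy invariant, and we get infinitely many proper homotopy types. This is a different phenomenon from the exotic locally symmetric manifolds of Chang and Weinberger \cite{CW}, which are properly homotopy equivalent to the standard ones. We do not determine which odd integers occur for arithmetic groups, and we do not compute $H^j(\Gamma;D)$ for $q<j<d$.

\subsection*{Symmetries of replicas}
No replica covers a smaller orbifold than $M$ does. Let $\mathcal G$ be the extended mapping class group in the moduli space case. In the locally symmetric case, let it be the isometry group of the Killing metric on $\widetilde M$.

\begin{corollary}\label{royden}
Let $M$ be a cover of moduli space with $g\geq3$ or an irreducible locally symmetric manifold of dimension at least three. Let $W$ be a replica.
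\begin{enumerate}
\item[(a)] If a group $\Lambda$ of homeomorphisms of $\widetilde W$ contains $\Gamma$ with finite index, then the inclusion $\Gamma<\mathcal G$ extends to an embedding of $\Lambda$. In particular, $[\Lambda:\Gamma]$ is bounded in terms of $M$.
\item[(b)] If $W$ has a finite volume Riemannian metric, then either $\Isom(\widetilde W)$ is such a group, or $\widetilde W$ is a symmetric space. The second case does not occur for moduli space.
\end{enumerate}
\end{corollary}

For $W=M$, this extension of Royden's theorem and its locally symmetric counterpart are due to Farb--Weinberger \cite{FW1,FW2} and Avramidi \cite{A2,A3}.

\section*{Notation}
Unadorned tensor products are over $\Z$. We use both forms of duality \cite{BE,Br}:
\begin{equation}\label{duality}
\cap\,e:H^j(\Gamma;V)\cong H_{d-j}(\Gamma;D\otimes V),\qquad H_{d-j}(\Gamma;V)\cong\Ext^j_{\Gamma}(D,V).
\end{equation}
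The second holds because the dual of a length $d$ resolution of $\Z$ by finitely generated projectives is a projective resolution of $D$. The first gives
\begin{equation}\label{tor}
H^j(\Gamma;D\otimes V)\cong\Tor^\Gamma_{d-j}(D\otimes D,V).
\end{equation}
So if $\Gamma$ is $n$-small, then for every $\Gamma$-module $V$
\begin{equation}\label{vanish}
H^{<q}(\Gamma;D\otimes V)=0.
\end{equation}
Over a group of finite cohomological dimension, the projective and flat dimensions of a module do not change on restricting to a finite index subgroup.\footnote{The top nonzero $\Ext$ is right exact and the top nonzero $\Tor$ is left exact. Every $V$ is both a quotient and a submodule of the module induced from its restriction, so Shapiro's lemma applies.}

\section{A lemma on cup squares}
The following is a version of the identity $Sq^0=\mathrm{id}$ with twisted coefficients. It plays the role that the van Kampen obstruction plays in \cite{BKK}.

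\begin{lemma}\label{square}
Let $V$ be a local system of $\F_2$-vector spaces on a manifold $W$. Suppose that
$$
H_c^{<j}(W;V)=0\qquad\text{and}\qquad H^{<2j}_c(W;V\otimes V)=0.
$$
If $u\in H^j_c(W;V)$ is nonzero, then so is $u\cup u\in H^{2j}_c(W;V\otimes V)$.
\end{lemma}
\begin{proof}
This is clear for $j=0$, so let $j\geq1$. Let $\tau$ be the flip of $V\otimes V$, and let $S$ and $N$ be the kernel and image of $1+\tau$. There are exact sequences
$$
0\ra S\ra V\otimes V\ra N\ra0,\qquad 0\ra N\ra S\ra V\ra0,
$$
where the last map sends $v\otimes v$ to $v$. For $i\leq j$, the hypotheses show that $H_c^{i-1}(W;N)\ra H^i_c(W;S)$ is onto and that $H^i_c(W;N)\ra H^i_c(W;S)$ is injective. By induction on $i$, we get
\begin{equation}\label{sym}
H^j_c(W;S)=0.
\end{equation}

Represent $u$ by a compactly supported singular cocycle, and form Steenrod's products \cite{St}
$$
c_i=u\cup_iu\in C_c^{2j-i}(W;V\otimes V),\qquad 0\leq i\leq j.
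$$
They satisfy $\delta c_i=(1+\tau)c_{i-1}$ and $c_j(\sigma)=u(\sigma)\otimes u(\sigma)$. Suppose that $c_0=\delta b_0$, and put $b_{-1}=0$. If $i<j$ and $\delta b_i=c_i+(1+\tau)b_{i-1}$, then $c_{i+1}+(1+\tau)b_i$ is a cocycle, because $(1+\tau)^2=0$. Its degree is less than $2j$, so it equals $\delta b_{i+1}$ for some $b_{i+1}$. In the end we obtain a cocycle $c_j+(1+\tau)b_{j-1}$. It takes values in $S$ and maps to $u$. So $u=0$ by (\ref{sym}).
\end{proof}

\section{The obstruction is odd (Proof of Theorem \ref{general}(a) and (b))}
Let $\Gamma$ be $n$-small and act by covering translations on an $\F_2$-acyclic $m$-manifold, with quotient $W$. Put $V=D/2D$ and $j=m-d$. For every $\F_2\Gamma$-module $A$, Poincar\'e duality gives $H^i_c(W;A)\cong H_{m-i}(\Gamma;A)$. Therefore
\begin{itemize}
\item $H^{<j}_c(W;V)=0$,
\item $H^j_c(W;V)\cong\F_2$ is generated by the dual $u$ of $e$, and so $j\geq0$,
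\item $H^{<j+q}_c(W;V\otimes V)=0$, by (\ref{small}).
\end{itemize}
Suppose $j\leq q$. Lemma \ref{square} gives $u\cup u\neq0$, so $2j\geq j+q$ by the third bullet. Hence $j=q$. This proves (a).

Now let $W$ be an aspherical $n$-manifold with fundamental group $\Gamma$. The nonzero class $u\cup u$ is the mod $2$ reduction of $\alpha_W\cup U_W$. This proves the first assertion of the next proposition.

\begin{proposition}\label{odd}
The class $\alpha_W$ is nonzero mod $2$. The group $H^q(\Gamma;D\otimes\Z^w)$ is free abelian. For every prime $p$, there is a $k$ such that $\alpha_W$ has nonzero image in $H^q(\Gamma;D\otimes\Z^w/p^k)$.
\end{proposition}
\begin{proof}
Let $Q_*$ be a projective resolution of $D\otimes D$ of length $d-q$. By (\ref{tor}), $H^q(\Gamma;D\otimes V)$ is the group of cycles in $Q_{d-q}\otimes_\Gamma V$, naturally in $V$. There are no boundaries in this degree. So $\alpha_W$ is a nonzero element of the free abelian group $Q_{d-q}\otimes_\Gamma\Z^w$, and any $k$ for which it is not divisible by $p^k$ will do.
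\end{proof}

To prove (b), pick a homotopy equivalence $f:B\Gamma\ra W$ from a finite complex. Let $Z$ be a compact set containing its image and the support of a cocycle representing $U_W$. If $Z$ could be homotoped off itself, then $f^*\alpha_W$ would vanish, contrary to Proposition \ref{odd}. If $\pi_1W$ merely contains $\Gamma$, construct $Z$ in $\widetilde W/\Gamma$ and project it to $W$. A homotopy displacing the image would lift to one displacing $Z$.

\section{No homotopically trivial $\Z/p$-actions (Proof of Theorem \ref{general}(c))}
We follow \cite{A1} in localizing to the fixed set with coefficients in $D$, and \cite{A2} in working modulo high powers of $p$. Fixed sets may be wild, so we use sheaf cohomology.

We may assume $\pi_1W=\Gamma$. Suppose a homeomorphism of $X=\widetilde W$ has prime order $p$ and commutes with $\Gamma$. Let $F$ be its fixed set, so $F/\Gamma$ is a closed subset of $W$. Smith theory \cite{Bo} gives the following.
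\begin{itemize}
\item $F$ has the cohomology of a point, with coefficients in any $\F_p$-vector space $A$.\footnote{The usual proof allows any $A$. In high degrees, restriction is an isomorphism from $H^i_{\Z/p}(X;A)=A$ to $H^i_{\Z/p}(F;A)=\bigoplus_jH^j(F;A)$.}
\item $H^*_c(F;\F_p)$ is one dimensional. Let $r$ be the degree in which it lives.
\end{itemize}
Since $F\neq X$, the map $H^n_c(X-F;\F_p)\ra H^n_c(X;\F_p)$ is onto. So $r<n$.

Let $R=\Z/p^k$ and let $V$ be any $R\Gamma$-module. The first bullet extends to $R$-modules by induction on $k$. So, by the Cartan--Leray spectral sequence, restriction is an isomorphism
\begin{equation}\label{smith}
H^*(\Gamma;V)=H^*(W;V)\cong H^*(F/\Gamma;V).
\end{equation}

\begin{lemma}\label{zero}
For every $R\Gamma$-module $V$, the map
$$
\theta:H^*_c(F/\Gamma;V)\ra H^*(F/\Gamma;V)
$$
that forgets supports is zero.
\end{lemma}
\begin{proof}
By the second bullet, $H^*_c(F;A)$ is concentrated in degree $r$ for every $R$-module $A$. So $H^r_c(F;-)$ is exact on $R$-modules, and it commutes with direct sums. Hence it is $L\otimes_R-$, where $L=H^r_c(F;R)$ is flat. Since $L/pL=\F_p$, the module $L$ is free of rank one over $R$. Let $L^*$ be its dual. The group $\Gamma$ acts on both.

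Tensor a finite free resolution of $\Z$ with $V$, and use the identification $H^*_c(F/\Gamma;\Z\Gamma\otimes V)=H^*_c(F;V)$. The resulting spectral sequence has a single row. Together with (\ref{duality}), reduced mod $p^k$, it gives natural isomorphisms
$$
H^j_c(F/\Gamma;V)\cong H_{r-j}(\Gamma;L\otimes_RV)\cong\Ext_{R\Gamma}^{j-j_0}(D\otimes L^*,V),
$$
where $j_0=r-d$. Note that $j_0<q$.

In degrees below $j_0$ there is nothing to prove. In degree $j_0$, the source of $\theta$ is the functor represented by $D\otimes L^*$. So $\theta$ is determined by the image of the identity map of that module. By (\ref{smith}) this image lies in $H^{j_0}(\Gamma;D\otimes L^*)$, which is zero by (\ref{vanish}).

For $j>j_0$, embed $V$ in an injective $R\Gamma$-module $J$. The connecting map $H^{j-1}_c(F/\Gamma;J/V)\ra H^j_c(F/\Gamma;V)$ is onto. Since $\theta$ commutes with connecting maps, it vanishes by induction on $j$.
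\end{proof}

Take $V=D\otimes\Z^w/p^k$. The restriction of $\alpha_W$ to $F/\Gamma$ is $\theta$ applied to the restriction of $U_W$, so it is zero. By (\ref{smith}), $\alpha_W$ vanishes mod $p^k$ for every $k$. This contradicts Proposition \ref{odd}, and finishes the proof of Theorem \ref{general}.

\section{\label{lattices}Lattices are small (First half of Proposition \ref{examples})}
\subsection*{Arithmetic groups}
Let $\Gamma$ be a torsion free arithmetic subgroup of $\mathbf G(\Q)$, where $\mathbf G$ is connected and semisimple of $\Q$-rank $q$. Let $C$ be the rational Tits building and $\St=\widetilde H_{q-1}(C)$. Borel and Serre \cite{BS} show that $\Gamma$ is a duality group of dimension $n-q$, and that $D$ is $\St$ twisted by the orientation character. So $D\otimes D=\St\otimes\St$.

A simplex of $C$ with $r$ vertices corresponds to a parabolic subgroup $\mathbf P=\mathbf U\rtimes\mathbf L$. The unipotent radical $\mathbf U$ contains the root groups of $r$ simple roots, so $\dim\mathbf U\geq r$. Reeder \cite[Proposition 1.1]{Re} shows that the restriction of $\St$ to $\mathbf P(\Q)$ is induced from the Steinberg module of $\mathbf L(\Q)$.\footnote{See \cite{MPP} for other uses of this decomposition in vanishing theorems.} So, over $\Gamma_{\mathbf P}=\Gamma\cap\mathbf P$, it is a sum of modules induced from $\Z$-free modules over the groups $\Gamma\cap\mathbf L$, for various Levi subgroups $\mathbf L$. The group $\Gamma\cap\mathbf U$ is a Poincar\'e duality group of dimension $\dim\mathbf U$, so
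$$
\dim\mathbf U+\cd(\Gamma\cap\mathbf L)=\cd\big((\Gamma\cap\mathbf U)\rtimes(\Gamma\cap\mathbf L)\big)\leq d.
$$
Consequently
\begin{equation}\label{parabolic}
\pd_{\Gamma_{\mathbf P}}\St\leq d-\dim\mathbf U\leq d-r.
\end{equation}
Now tensor the augmented chain complex of $C$ with $\St$, to get an exact sequence
$$
0\ra\St\otimes\St\ra C_{q-1}\otimes\St\ra\dots\ra C_0\otimes\St\ra\St\ra0.
$$
By (\ref{parabolic}), $\pd_\Gamma(C_{r-1}\otimes\St)\leq d-r$, and also $\pd_\Gamma\St\leq d$. Working from right to left, the successive kernels have projective dimension at most $d-1,d-2,\dots,d-q$. This proves (\ref{small}).

\subsection*{Other lattices}
A cocompact lattice has $q=0$ and $D\otimes D=\Z$, so it is $n$-small. A nonuniform rank one lattice has $q=1$. Its set of cusps takes the place of $C$, and $\St$ is the kernel of the augmentation $\Z[C]\ra\Z$. The stabilizer of a cusp permutes the other cusps freely. So $\St$ is free over it, and the argument above applies.

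Next, an extension $\Gamma$ with $n_1$-small kernel $N$ and $n_2$-small quotient $Q$ is $(n_1+n_2)$-small. Indeed, it is a duality group with dualizing module $D_N\otimes D_Q$ \cite{BE}, and there is a spectral sequence
$$
\Ext^a_Q\big(D_Q\otimes D_Q,\Ext^b_N(D_N\otimes D_N,V)\big)\implies\Ext^{a+b}_\Gamma(D\otimes D,V).
$$
By Margulis's arithmeticity theorem, every lattice is virtually a product of cocompact, rank one and arithmetic lattices. This settles the locally symmetric case.

\begin{remark}
Extensions give more examples. By the Birman sequence, the mapping class group of a genus $g\geq2$ surface with $b$ punctures is virtually $(6g-6+2b)$-small. The subgroup $F_2^{2k-4}\rtimes F_2$ of $\Out(F_k)$ is $(4k-6)$-small.
\end{remark}

\section{Mapping class groups are small (Second half of Proposition \ref{examples})}
Let $Y$ be a connected surface of genus $h$ with $b$ punctures and $\chi(Y)<0$. The simplices of the curve complex $C(Y)$ are multicurves. Harer \cite{Ha} shows that $C(Y)$ is homotopy equivalent to a wedge of spheres, of dimension
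\begin{equation}\label{harer}
2h-2\ \text{ if }b=0,\qquad 2h-3+b\ \text{ if }h,b>0,\qquad b-4\ \text{ if }h=0.
\end{equation}
Write $\St(Y)$ for its reduced homology. Let $S$ be the closed surface of genus $g$ and $C=C(S)$. The manifold $M$ is the interior of a compact manifold $\overline M$ with boundary $\partial\simeq C\times_\Gamma E\Gamma$, and $D=\St(S)$ \cite{Ha,Iv}. We say two multicurves {\it cross} if their geometric intersection number is positive.

\begin{lemma}\label{stabilizer}
If $\Gamma_B$ is the stabilizer of a nonempty multicurve $B$, then $\pd_{\Gamma_B}D\leq g-2$.
\end{lemma}
\begin{proof}
Let $N\subset C$ be the subcomplex of multicurves $A$ for which $A\cup B$ does not fill $S$. We claim $N$ is contractible. Look at the union of the cells $A\times E$ of $C\times C$ for which $E$ crosses neither $A$ nor $B$.
\begin{itemize}
\item It projects onto the star of $B$ in the second factor. The fibre over a point of the open simplex $E$ is the star of $E$.
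\item It projects onto $N$ in the first factor. The fibre over a point of the open simplex $A$ is a cone, whose apex is any essential boundary curve of the subsurface filled by $A\cup B$.
\end{itemize}
Both projections have contractible fibres, so they are homotopy equivalences. This proves the claim.

A filling pair has finite stabilizer, and $\Gamma$ is torsion free. So $C_*(C,N)$ is a complex of free $\Gamma_B$-modules. Its top degree is $3g-4$ and its only homology is $D$, in degree $2g-2$. The lemma follows.
\end{proof}

The module $C_i(C)\otimes D$ is a sum of modules induced from the groups $\Gamma_B$, so it has projective dimension at most $g-2$. Since $(3g-4)+(g-2)=d-1$, the hyper-Ext groups $\mathbf{Ext}^k_\Gamma(C_*(C)\otimes D,V)$ vanish for $k\geq d$. The complex $C_*(C)\otimes D$ has homology $D$ in degree $0$ and $D\otimes D$ in degree $q-1$. This gives an exact sequence
$$
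\mathbf{Ext}^k_\Gamma(C_*(C)\otimes D,V)\ra\Ext_\Gamma^{k-q+1}(D\otimes D,V)\ra\Ext_\Gamma^{k+1}(D,V).
$$
Both ends vanish for $k\geq d$. This proves (\ref{small}) and Proposition \ref{examples}.

\section{A sharper bound for groups of Dehn twists}
The count above is the one behind the smallness of the curve complex in \cite{A1}. To compute $H^q(\Gamma;D)$ we must improve it by one. For a multicurve $B$ on a surface $Y$ of genus $h\geq2$, let $T_B$ be the free abelian group generated by the twists about its curves. Let $f(Y,B)$ be the flat dimension of $\St(Y)$ over $\Z T_B$.

\begin{proposition}\label{twists}
If $S$ is closed of genus $g\geq3$, then $f(S,B)\leq g-3$ for every multicurve $B$.
\end{proposition}

\subsection*{Top cycles}
Let $K(Y,B)$ be the quotient of the augmented chain complex of $C(Y)$ spanned by the multicurves that cross every curve of $B$. The group $T_B$ acts freely on these multicurves. If $B$ is nonempty, then we have divided out the union of the stars of its vertices. This union is contractible, because every intersection of these stars is the star of a simplex. So $K(Y,B)$ is a complex of free $T_B$-modules whose only homology is $\St(Y)$. By (\ref{harer}), its top degree exceeds the degree of $\St(Y)$ by
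$$
\delta(Y)=\begin{cases}h-2&\text{if $Y$ is closed,}\\h-1&\text{otherwise.}\end{cases}
$$
Thus $f(Y,B)\leq\delta(Y)$. Equality holds exactly when, for some module $V$, the complex $K(Y,B)\otimes_{T_B}V$ has a nonzero cycle in top degree. We view such a {\it top cycle} as an equivariant $V$-valued function on oriented pants decompositions, supported on finitely many orbits.

\subsection*{Passing to links}
Let $\sigma$ be a pants decomposition in the support of a top cycle for $(S,B)$. Suppose $A\subset\sigma$ cuts $S$ into pairs of pants and one surface $Y$ of genus at least two. Let $B_Y$ be the set of curves of $B$ that $A$ does not cross. These are essential curves in $Y$, since $\sigma$ crosses them. The stabilizer of $A$ in $T_B$ is $T_{B_Y}$. Restricting the cycle to pants decompositions containing $A$ therefore gives a nonzero top cycle for $(Y,B_Y)$. So
\begin{equation}\label{link}
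f(Y,B_Y)=\delta(Y).
\end{equation}

\subsection*{Filling in punctures}
\begin{lemma}\label{puncture}
Let $Y'$ be obtained from $Y$ by filling in a puncture $x$, and let $B'$ be the multicurve of essential images of curves of $B$. Then
$$
f(Y,B)\leq f(Y',B'),
$$
unless $x$ is the only puncture and two curves of $B$ bound an annulus containing $x$. In that case $f(Y,B)\leq f(Y',B')+1$.
\end{lemma}
\begin{proof}
The kernel $Z$ of the surjection $T_B\ra T_{B'}$ is an abelian subgroup of the point pushing group $\pi_1Y'$. So it is trivial or infinite cyclic. By \cite{Ha} (see \cite{BBP} for the equivariant statement), $\St(Y)\cong\St(Y')\otimes I$, where $I$ is as follows.

If $x$ is the only puncture, then $I=\Z$. Its flat dimension over $Z$ is the rank of $Z$. This is zero unless two curves of $B$ become isotopic in $Y'$.

Otherwise $I$ is the kernel of the augmentation $\Z[\mathcal A]\ra\Z$, where $\mathcal A$ is the set of curves that bound a disk containing $x$ and exactly one other puncture. As a $\pi_1Y'$-set, $\mathcal A$ is the set of cusps of the universal cover of $Y'$. A nontrivial $Z$ fixes at most one cusp and permutes the others freely, so $I$ is a free $Z$-module.

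The lemma now follows from the spectral sequence
$$
H_a\big(T_{B'};\St(Y')\otimes H_b(Z;I\otimes V)\big)\implies H_{a+b}(T_B;\St(Y)\otimes V).
$$
\end{proof}

\subsection*{Proof of Proposition \ref{twists} in genus three}
Enlarging $B$ does not decrease $f$, so assume $B$ cuts $S$ into four pairs of pants. Suppose there is a nonzero top cycle, and let $\sigma$ be in its support. Realize all curves as geodesics.

We first show that {\it each curve $c$ of $\sigma$ meets at most two of the four pairs of pants.} Let $Y$ be the genus two component of $S-c$. By (\ref{link}), $f(Y,B_Y)=1$, whereas $f=0$ on the closed genus two surface. Pick a puncture $x$ of $Y$ and apply Lemma \ref{puncture}, filling in $x$ last. We find two curves of $B_Y$ that bound an annulus containing $x$ in the filled surface. There are three possibilities.
\begin{itemize}
\item The curve $c$ separates. The two curves then bound a twice holed torus in $S$ that contains $c$.
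\item The curve $c$ does not separate, and one such annulus contains both punctures. The conclusion is the same.
\item The curve $c$ does not separate, and each puncture lies in its own once punctured annulus. These glue along $c$ to a four holed sphere.
\end{itemize}
In each case $c$ lies in a subsurface of Euler characteristic $-2$ bounded by curves of $B$, as required.

Some pair of pants $P$ is adjacent to at least two others. It has a cuff $b$ leading to a pair of pants $P'$ to which its other cuffs $b',b''$ do not lead. Some curve of $\sigma$ crosses $b$. It stays in $P\cup P'$, so it contains an arc in $P$ from $b$ to $b$ that separates $b'$ from $b''$. Some curve of $\sigma$ crosses $b'$. It cannot also cross $b$, so it is a different curve, and it contains an essential arc in $P$ with both ends on $b'\cup b''$. These two arcs intersect. This is a contradiction, since the curves of $\sigma$ are disjoint.

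\subsection*{Proof of Proposition \ref{twists} in higher genus}
Let $g\geq4$, and suppose $\sigma$ is in the support of a top cycle. The dual graph of $\sigma$ has a connected subgraph with first Betti number three. So some $A\subset\sigma$ cuts $S$ into pairs of pants and a punctured surface $Y$ of genus three. By (\ref{link}), $f(Y,B_Y)=2$. But Lemma \ref{puncture} and the genus three case give $f(Y,B_Y)\leq1$. This finishes the proof.

\section{The groups $H^*(\Gamma;D)$ (Proof of Theorem \ref{cohomology})}
Let $\overline M$ be the Borel--Serre or Harvey--Ivanov compactification, with boundary $\partial\simeq C\times_\Gamma E\Gamma$. Since $M$ is orientable, $D=\widetilde H_{q-1}(C)$. The vanishing below degree $q$ is (\ref{vanish}).

\subsection*{The lowest degree}
We claim that for every $\Gamma$-module $V$,
\begin{equation}\label{boundary}
H^q(\partial;D\otimes V)\cong H_{d-1}(\partial;D\otimes V)=0.
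\end{equation}
Use the spectral sequence
$$
\bigoplus_{\dim\sigma=i}H_j(\Gamma_\sigma;D\otimes V\otimes\Z_\sigma)\implies H_{i+j}(\partial;D\otimes V),
$$
where the sum is over orbits of simplices of $C$, and $\Z_\sigma$ is the orientation module of $\sigma$.

For moduli space, Lemma \ref{stabilizer} shows that the only possible terms with $i+j=d-1$ have $i=3g-4$ and $j=g-2$. Then $\sigma$ is a pants decomposition and $\Gamma_\sigma$ is commensurable with $T_\sigma$. So these terms vanish by Proposition \ref{twists}.

For an almost $\Q$-simple group of $\Q$-rank at least two, the unipotent radical of a proper parabolic also contains the highest root group. The highest root is not simple, so $\dim\mathbf U\geq r+1$ in the notation of section \ref{lattices}. By (\ref{parabolic}), all nonzero terms have $i+j\leq d-2$. Taking a minimal parabolic also shows $d>q$. This proves (\ref{boundary}).

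It follows that the map
$$
V^\Gamma\cong H_d(\Gamma;D\otimes V)\cong H^q(\overline M,\partial;D\otimes V)\ra H^q(\Gamma;D\otimes V)
$$
is onto. Taking $V=\Z$ shows that $\alpha_M$ generates $H^q(\Gamma;D)$. This group is infinite cyclic by Proposition \ref{odd}. If a replica $W$ were not orientable, then taking $V=\Z^w$ would give $\alpha_W=0$. So $W$ is orientable and $\alpha_W$ is a multiple of $\alpha_M$. The multiple is odd by Proposition \ref{odd}.

\subsection*{The top degree for arithmetic groups}
By (\ref{duality}), $H^d(\Gamma;D)$ is the group of coinvariants $(D\otimes D)_\Gamma$. It maps to the free abelian group on the $\Gamma$-orbits of pairs of chambers. The chambers lie in a compact $2$-adic flag variety, and $\Gamma$ has compact closure in $\mathbf G(\Q_2)$. Fix a $\Gamma$-invariant metric on this variety.

Choose apartments with exactly one common chamber $c$, for instance an apartment and its image under a generic element of the unipotent radical fixing $c$. Let $x,y\in D$ be their classes. Choose nontrivial rational elements $g_k$ of an opposite unipotent radical that tend $2$-adically to the identity. Among the pairs of chambers occurring in $x\otimes g_ky$, the pair $(c,g_kc)$ is at a positive distance that tends to zero. The distances of all the other pairs stay bounded away from zero. So infinitely many orbits occur in the images of these elements, and $(D\otimes D)_\Gamma$ has infinite rank.

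\subsection*{The top degree for mapping class groups}
Let $X_k$ be the subcomplex of the barycentric subdivision of $C$ spanned by multicurves with at least $k$ components. Then
$$
H_i(X_k,X_{k+1})=\bigoplus_{|A|=k}\widetilde H_{i-1}(C(S-A)),
$$
where $C(S-A)$ is the join of the curve complexes of the components. By (\ref{harer}), this vanishes for $i>2g-2$. So the groups $H_{2g-2}(X_k)$ form a finite filtration of $D$. Its first nonzero quotient gives a nonzero $\Gamma$-map
$$
D\ra E=\bigoplus_{|A|=k}E_A,
$$
where $\Gamma$ permutes the free abelian groups $E_A=\widetilde H_{2g-3}(C(S-A))$. Let $x\neq0$ be in the image, and let $\mathcal A$ be the finite set of multicurves on which $x$ is supported.

Let $\phi\in\Gamma$ be pseudo-Anosov with attracting lamination $\mu$. The stabilizer of the projective class of $\mu$ in $\Gamma$ is infinite cyclic \cite{Iv}, and we take $\phi$ to generate it. We claim that for large $m$, any $\gamma\in\Gamma$ satisfying
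$$
\gamma(A,\phi^mB)=(A',\phi^mB')\qquad\text{with }A,B,A',B'\in\mathcal A
$$
is a power of $\phi$. If not, there is a sequence of counterexamples with $m\ra\infty$ and $A,B,A',B'$ fixed. After rescaling by powers of the dilatation, the two pairs converge to filling pairs $(A,t\mu)$ and $(A',t'\mu)$ with $t,t'>0$. The space of filling pairs of measured laminations is the bundle of nonzero quadratic differentials over Teichm\"uller space \cite{GM}, so $\Gamma$ acts properly on it. Hence $\gamma$ is constant along a subsequence. It then fixes the projective class of $\mu$, which is a contradiction.

The group $\langle\phi\rangle$ acts freely on multicurves, so $E$ is a free module over the domain $\Z[\phi^{\pm1}]$. Therefore $x\otimes\phi^mx$ has infinite order in $(E\otimes E)_{\langle\phi\rangle}$. By the claim, for large $m$ it also has infinite order in $(E\otimes E)_\Gamma$. This last group is graded by intersection number, and $i(A,\phi^mB)\ra\infty$. So these elements span a subgroup of infinite rank. They come from $(D\otimes D)_\Gamma$, which finishes the proof of Theorem \ref{cohomology}.

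\section{Fake moduli spaces inside the double (Proof of Theorem \ref{fake})}
Let $N=\overline M\cup_\partial\overline M'$ be the double of $\overline M$, oriented compatibly with $\overline M$. It has fundamental group $\Gamma$, and $\widetilde N$ is homotopy equivalent to the suspension of $\widetilde\partial$, that is, to $\vee S^q$. Let $K$ be a finite $d$-dimensional classifying space for $\Gamma$ \cite[VIII.7]{Br}, and regard the classifying map $r:N\ra K$ as a fibration with fibre $\widetilde N$. The two halves $\overline M$ and $\overline M'$ give sections $s_0$ and $s_1$. The replicas will be thickenings of other sections.

For a section $s$, let $U_s\in H^q(N;D)$ be the Poincar\'e dual of $s_*e$. Write $U_0=U_{s_0}$.

\subsection*{Thickening a section}
We use Wall's embedding theorem \cite{Wa}: {\it if $K$ is a finite connected $d$-complex, $N$ is a smooth $n$-manifold, $d\leq n-3$, and $s:K\ra N$ is $(2d-n+1)$-connected, then $s$ is homotopic to a simple homotopy equivalence onto a compact codimension zero submanifold $\overline W$ with $\pi_1\partial\overline W\cong\pi_1\overline W$.}

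In our case $n-d=2g-1\geq3$ and $2d-n+1=2g-3$. Every section is $(2g-2)$-connected, so the theorem applies. The interior $W$ is a replica. The universal cover of $\partial\overline W$ has reduced homology $D$, in degree $2g-2$, by duality. So it is homotopy equivalent to a wedge of spheres. The class $U_W$ extends by zero to $U_s$, and hence
\begin{equation}\label{self}
\alpha_W=s^*U_s.
\end{equation}

\subsection*{Finding sections}
We claim that for every integer $b$ there is a section $s$ with $s^*U_0=b\alpha_M$. Use $s_1$ to give the fibres base points. The class $U_0$ comes from $H^q(N,\overline M';D)$, and the fibre is $(q-1)$-connected. So $s^*U_0$ is the image of the primary difference of $s$ and $s_1$, which lies in $H^q(K;\pi_q\widetilde N)$, under a fixed map of coefficients $\pi_q\widetilde N\ra D$.

Apply $\Omega\Sigma$ to each fibre. Sections of the new fibration can be multiplied as loops, and this adds primary differences. Take the $b$-th power of $s_0$. By Freudenthal's theorem, $\widetilde N\ra\Omega\Sigma\widetilde N$ is $(2q-1)$-connected, while $\dim K=2q-3$. So this power deforms to a section $s$ of $r$. It has $s^*U_0=b\,s_0^*U_0=b\alpha_M$.

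\subsection*{Computing the obstruction}
By Theorem \ref{cohomology}, $H_{d-q}(\Gamma;D\otimes D)$ is infinite cyclic with generator $\alpha_M\cap e$. Define an integer valued bilinear form on $H^q(N;D)$ by
$$
r_*\big((u\cup v)\cap[N]\big)=\langle u,v\rangle\,\alpha_M\cap e.
$$
For every section $s$ we then have $s^*u=\langle u,U_s\rangle\alpha_M$. Put $A=r^*\alpha_M$. Since $r_*[N]=0$, we find
$$
\langle U_0,U_0\rangle=1,\qquad\langle A,U_0\rangle=1,\qquad\langle A,A\rangle=0.
$$
The flip of $D\otimes D$ acts on the infinite cyclic group by a sign, so the form is symmetric or skew symmetric. The first equation shows that it is symmetric.

The exact sequence of $(N,\overline M')$ shows that $U_0$ and $A$ generate $H^q(N;D)$. For any section, $\langle A,U_s\rangle=1$, so $U_s=U_0+aA$ for some integer $a$. For the section found above, $b=\langle U_0,U_s\rangle=1+a$. Now (\ref{self}) gives
$$
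\lambda(W)=\langle U_s,U_s\rangle=1+2a=2b-1.
$$
Since $b$ is arbitrary, this proves Theorem \ref{fake}.

\section{Isometries of replicas (Proof of Corollary \ref{royden})}
We use a standard property of $\Gamma$ and its finite index subgroups: {\it every nontrivial normal subgroup has trivial centralizer.} For irreducible lattices this follows from Borel density. For mapping class groups, it holds because such a subgroup contains independent pseudo-Anosov elements \cite{Iv}. In particular, there are no nontrivial solvable normal subgroups.

\subsection*{Proof of (a)}
Let $\Gamma_0<\Gamma$ be a finite index subgroup that is normal in $\Lambda$. Its centralizer in $\Lambda$ meets $\Gamma_0$ trivially, so it is finite. By Theorem \ref{general}(c) it is trivial. Thus $\Lambda$ embeds in $\Aut(\Gamma_0)$. This is the normalizer of $\Gamma_0$ in $\mathcal G$, by Ivanov's theorem \cite[Theorem 8.5.A]{Iv} or by Mostow--Prasad--Margulis rigidity. For moduli space, the index is at most $[\mathcal G:\Gamma]$. For lattices, it is bounded by the Kazhdan--Margulis theorem.

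\subsection*{Proof of (b)}
We adapt the strategy of Farb and Weinberger \cite{FW2}. The Lie group $I=\Isom(X)$ acts properly on $X=\widetilde W$. If it is discrete, then $[I:\Gamma]$ is finite because $W$ has finite volume. So suppose the identity component $I_0$ is nontrivial.

\begin{lemma}\label{abelian}
No closed subgroup $E<I$ has a nontrivial abelian identity component $B$ with $E/B$ isomorphic to a finite index subgroup of $\Gamma$.
\end{lemma}
\begin{proof}
Let $T$ be the maximal torus of $B$. By Smith theory, the fixed sets of its $2^k$-torsion subgroups form a decreasing sequence of closed, $\F_2$-acyclic submanifolds. They are connected, so the sequence stabilizes, and its limit is $X^T$. The vector group $B/T$ acts freely and properly on $X^T$. The quotient is an $\F_2$-acyclic manifold of dimension less than $n$, on which $E/B$ acts by covering translations. This contradicts Theorem \ref{general}(a).
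\end{proof}

If the radical of $I_0$ is nontrivial, then $I$ has a nontrivial closed, connected, abelian normal subgroup $B$. Let $E$ be the closure of $\Gamma B$. Its identity component is solvable by Auslander's theorem \cite[Theorem 8.24]{Ra}, so it meets $\Gamma$ trivially. Since $\Gamma B$ is dense in $E$, this component is $B$, and $E/B\cong\Gamma$. This contradicts the lemma.

So $I_0$ is semisimple. Let $G$ be its adjoint group and $K<G$ a maximal compact subgroup. After passing to a finite index subgroup, conjugation gives a homomorphism $\rho:\Gamma I_0\ra G$.

Suppose $\Gamma\cap I_0$ is trivial. Let $E$ be the preimage under $\rho$ of a maximal torus of $K$. The fundamental group of this torus surjects onto $\pi_1G$. So $B=E\cap I_0$ is connected and abelian, and $E/B\cong\Gamma$. This again contradicts the lemma.

So $\Gamma\cap I_0$ is nontrivial. It is discrete and normalized by the closure of $\rho(\Gamma)$, so it is centralized by the identity component $J$ of that closure. Hence $\Gamma\cap\rho^{-1}(J)$ is trivial. This means that $\rho$ embeds $\Gamma$ as a discrete subgroup of $G$. By Theorem \ref{general}(a), $\dim G/K\geq n$.

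The solvable Iwasawa subgroup of $I_0$ has dimension $\dim G/K$ and no nontrivial compact subgroups. It therefore acts freely and properly on $X$. So $\dim G/K=n$ and $I_0$ is transitive. A point stabilizer is compact of dimension $\dim K$, so $X$ equivariantly covers the simply connected space $G/K$. Thus $X=G/K$ with an invariant metric, and it is a symmetric space. Since $W$ has finite volume, $\Gamma$ is a lattice in $G$. No finite index subgroup of $\Mod_g$ is such a lattice \cite[\S9.2]{Iv}, and the corollary follows.

\begin{thebibliography}{99}
\bibitem{A1} G. Avramidi, {\it Incompressible fillings of manifolds}, arXiv preprint, 2017.
\bibitem{A2} G. Avramidi, {\it Smith theory, $L^2$-cohomology, isometries of locally symmetric manifolds, and moduli spaces of curves}, Duke Math. J. 163 (2014).
\bibitem{A3} G. Avramidi, {\it Periodic flats and group actions on locally symmetric spaces}, Geom. Topol. 17 (2013).
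\bibitem{A4} G. Avramidi, {\it Rational manifold models for duality groups}, Geom. Funct. Anal. 28 (2018).
\bibitem{BF} M. Bestvina and M. Feighn, {\it Proper actions of lattices on contractible manifolds}, Invent. Math. 150 (2002).
\bibitem{BKK} M. Bestvina, M. Kapovich and B. Kleiner, {\it Van Kampen's embedding obstruction for discrete groups}, Invent. Math. 150 (2002).
\bibitem{BE} R. Bieri and B. Eckmann, {\it Groups with homological duality generalizing Poincar\'e duality}, Invent. Math. 20 (1973).
\bibitem{Bo} A. Borel, {\it Seminar on transformation groups}, Ann. of Math. Studies 46, 1960.
\bibitem{BS} A. Borel and J.-P. Serre, {\it Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\bibitem{BBP} T. Brendle, N. Broaddus and A. Putman, {\it The high-dimensional cohomology of the moduli space of curves with level structures II: punctures and boundary}, arXiv:2003.10913.
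\bibitem{Br} K. Brown, {\it Cohomology of groups}, Springer, 1982.
\bibitem{CW} S. Chang and S. Weinberger, {\it Topological nonrigidity of nonuniform lattices}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{CR} P. Conner and F. Raymond, {\it Manifolds with few periodic homeomorphisms}, Lecture Notes in Math. 299, Springer, 1972.
\bibitem{De} Z. Despotovic, {\it Action dimension of mapping class groups}, thesis, University of Utah, 2006.
\bibitem{FW1} B. Farb and S. Weinberger, {\it Isometries, rigidity and universal covers}, Ann. of Math. 168 (2008).
\bibitem{FW2} B. Farb and S. Weinberger, {\it The intrinsic asymmetry and inhomogeneity of Teichm\"uller space}, Duke Math. J. 155 (2010).
\bibitem{GM} F. Gardiner and H. Masur, {\it Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991).
\bibitem{Ha} J. Harer, {\it The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986).
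\bibitem{Iv} N. Ivanov, {\it Mapping class groups}, Handbook of geometric topology, North-Holland, 2002.
\bibitem{MPP} J. Miller, P. Patzt and A. Putman, {\it Homological vanishing for the Steinberg representation II: reductive groups and integral conjectures}, arXiv:2509.01559.
\bibitem{PS} A. Pettet and J. Souto, {\it Periodic maximal flats are not peripheral}, J. Topol. 7 (2014).
\bibitem{Ra} M. S. Raghunathan, {\it Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem{Re} M. Reeder, {\it The Steinberg module and the cohomology of arithmetic groups}, J. Algebra 141 (1991).
\bibitem{St} N. Steenrod, {\it Products of cocycles and extensions of mappings}, Ann. of Math. 48 (1947).
\bibitem{Wa} C. T. C. Wall, {\it Classification problems in differential topology IV. Thickenings}, Topology 5 (1966).
\end{thebibliography}
\end{document}
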